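\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\sw#1{_{(#1)}}
\def\sq#1{_{[#1]}}
\def\eps{\epsilon}
\def\ot{\otimes}
\def\id{{\rm id}}
\def\can{{\rm can}}
\def\Hom{{\rm Hom}}
\def\rep{{\rm rep}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Self-dual bialgebroids]{Bialgebroids, bicoalgebroids and self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16T10, 16T05, 18M05}
\begin{abstract}
A self-dual class of objects that are at once bialgebroids and
bicoalgebroids is defined, answering a question of Brzezi\'nski and
Militaru. The axioms are those of a weak bialgebra, except that the
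coproduct is multiplicative only up to a linear map inserted in one factor.
These objects are proven to be exactly the projective bialgebroids over
Frobenius algebras, and the Frobenius condition is shown to be necessary.
A self-dual notion of antipode is given. Every finite tensor category with
an exact module category comes from such an object, and the dual vector
space gives the Morita dual category.
\end{abstract}
\maketitle

\section{Introduction}
Bialgebras over a noncommutative base algebra $A$ go back to Sweedler
\cite{Swe} and Takeuchi \cite{Tak}, and reappeared as bialgebroids in the
work of Lu \cite{Lu} and Xu \cite{Xu}. In passing from bialgebras to
bialgebroids one loses self-duality. Brzezi\'nski and Militaru \cite{BM}
observed that reversing the arrows in the definition produces a different
object, a {\em bicoalgebroid} over a coalgebra $C$, and that a weak Hopf
algebra \cite{BNS} carries both structures. They asked for a self-dual
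generalisation of a bialgebra which is a bialgebroid and a bicoalgebroid at
the same time. The problem, as they pose it at the end of
\cite[Section~5]{BM}, has two parts. One has to find the relation between
$A$ and $C$ that allows one to compare tensor with cotensor products, and
then the law that relates the product to the coproduct.

The closest earlier result is that weak bialgebras are the same as
bialgebroids over {\em separable} Frobenius algebras \cite{EN}, \cite{Szl1},
\cite{Sch3}. Their self-duality is a basic tool in the theory of fusion
categories \cite{Ost}, \cite{ENO}, but their base is always semisimple.
Over other bases, duals have been formed over $A$ instead of over the ground
field, under finiteness assumptions \cite{KS}, \cite{Sch2}, \cite{Sch4}.
Szlach\'anyi's double algebras \cite{Szl2} describe Hopf algebroids that are
Frobenius extensions of the base in a way that is self-dual in this sense.
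Skew-monoidal categories \cite{Szl3} provide a common setting for
bialgebroids and bicoalgebroids, without putting both on one object.

We have three aims. The first (Section~3) is to solve the problem of
\cite{BM}. We keep the unit and counit axioms of a weak bialgebra, and
replace the multiplicativity of the coproduct by the requirement that
$$
\Delta(xy)=x\sw1y\sw1\ot x\sw2f(y\sw2)
$$
for some linear map $f$, and likewise with a linear map applied to each of
the other three factors. These axioms mention no base algebra, involve no
finiteness, and are visibly self-dual. We call the resulting objects
{\em ambialgebroids}. We prove that they are exactly the bialgebroids over
Frobenius algebras that are projective over the base, and also exactly the
bicoalgebroids with the dual properties. Separability plays no role.
Conversely, any natural comparison of tensor with cotensor products that
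turns a bialgebroid into a coalgebra forces the base to be Frobenius. The
second aim (Section~4) is to give a self-dual definition of an antipode, and
to show that it is equivalent to Schauenburg's Hopf condition. We also show
that Lu's antipode does not imply this condition. The third aim (Section~5)
is to prove that ambialgebroids do for all finite tensor categories what weak
Hopf algebras do for fusion categories. Every finite tensor category with an
exact module category is represented by a finite dimensional Hopf
ambialgebroid $H$, and the Morita dual category is represented by $H^*$.

\section{Preliminaries}
\subsection{Notations}\label{subs.not}
We work over a field $k$, and $\ot$ means $\ot_k$. Algebras are unital and
non-zero. Suppose that $H$ is an algebra, with product $m$, and a coalgebra,
with coproduct $\Delta(h)=h\sw1\ot h\sw2$ and counit $\eps$. Put
$$
E=\Delta(1)=1\sw1\ot1\sw2,\qquad
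\eps_t(h)=\eps(1\sw1h)1\sw2,\qquad \eps_s(h)=1\sw1\eps(h1\sw2).
$$
The convolution of linear maps $H\to H$ is $(f*g)(h)=f(h\sw1)g(h\sw2)$.

To {\em reverse} a statement is to read it in the opposite of the category of
vector spaces. The general results of Sections~2--4 use only that vector
spaces form an abelian symmetric monoidal category in which every short exact
sequence splits. A formula with elements stands for an equality of
morphisms. The opposite category has the same properties, so these results
may be reversed, whatever the dimension of $H$. (Concretely, the opposite
category is that of linearly compact spaces with the completed tensor
product, and the same computations with elements are valid there.) If $H$ is
finite dimensional, reversal is passage to the dual space $H^*$.

\subsection{Tensor and cotensor products over a Frobenius algebra}
A {\em Frobenius system} on an algebra $A$ consists of a linear map
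$\phi:A\to k$ and an element $e=e^1\ot e^2\in A\ot A$ (summation understood)
such that
$$
\phi(ae^1)e^2=a=e^1\phi(e^2a),\qquad \forall a\in A.
$$
Then $A$ is finite dimensional, and $\phi(ba)=\phi(\sigma(a)b)$ defines an
automorphism $\sigma$ of $A$. Pairing one leg with elements of $A$ through
$\phi$, one checks that
\begin{gather}
ae^1\ot e^2=e^1\ot e^2a,\qquad e^1a\ot e^2=e^1\ot\sigma(a)e^2,\label{F1}\\
e^2\ot\sigma(e^1)=e^1\ot e^2=\sigma^{-1}(e^2)\ot e^1.\label{F2}
\end{gather}
The space $A$ is a coalgebra $C$, with coproduct $a\mapsto ae^1\ot e^2$ and
counit $\phi$. A right $A$-module $M$ is the same as a right $C$-comodule,
via $u\mapsto ue^1\ot e^2$. A left $A$-module $N$ is the same as a left
$C$-comodule, via $v\mapsto e^1\ot e^2v$ \cite{Abr}. In these terms the
cotensor product is
$$
M\square_CN=\Bigl\{\sum u\ot v\in M\ot N\;\Big|\;
\forall a\in A,\ \sum ua\ot v=\sum u\ot\sigma(a)v\Bigr\},
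$$
and by (\ref{F1}) there is a natural map
$$
\nu:M\ot_AN\to M\square_CN\subseteq M\ot N,\qquad u\ot_Av\mapsto ue^1\ot e^2v.
$$
The first part of the next lemma is Higman's criterion \cite{Hig}.

\begin{lemma}\label{norm}
The module $N$ is projective if and only if there is a linear map $f:N\to N$
with $e^1f(e^2v)=v$ for all $v$. In that case $\nu$ is bijective, and
$\id\ot f$ induces its inverse. Likewise, $M$ is projective if and only if
there is a linear map $f:M\to M$ with $f(ue^1)e^2=u$ for all $u$, and then
$f\ot\id$ induces an inverse of $\nu$.
\end{lemma}
\begin{proof}
Given $f$, the map $v\mapsto e^1\ot f(e^2v)$ is an $A$-linear section of the
action $A\ot N\to N$. Conversely, $f(a\ot x)=\phi(a)1\ot x$ works for a free
module, and the property passes to direct summands. We have
$ue^1\ot_Af(e^2v)=u\ot_Av$. For $\sum u\ot v\in M\square_CN$, equation
(\ref{F2}) gives
$$
\sum ue^1\ot e^2f(v)=\sum u\ot e^2f(\sigma(e^1)v)=\sum u\ot v .
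$$
The case of $M$ is symmetric, and uses the other half of (\ref{F2}).
\end{proof}

\subsection{Bialgebroids and bicoalgebroids}
We use the conventions of \cite{BM}. Let $s:A\to H$ be an algebra map and
$t:A\to H$ an anti-algebra map, with commuting images. View $H$ as an
$A$-bimodule by $a\cdot h\cdot b=s(a)t(b)h$. An {\em $A$-bialgebroid}
structure on $H$ is an $A$-coring structure, with coproduct
$\Delta_A(h)=h\sq1\ot_Ah\sq2$ and counit $\pi:H\to A$, such that

(B1) $h\sq1t(a)\ot_Ah\sq2=h\sq1\ot_Ah\sq2s(a)$;

(B2) $\Delta_A(1)=1\ot_A1$ and $\Delta_A(gh)=g\sq1h\sq1\ot_Ag\sq2h\sq2$;

(B3) $\pi(1)=1$ and $\pi(gh)=\pi(gs(\pi(h)))=\pi(gt(\pi(h)))$.

\noindent
The maps $s$ and $t$ are split by $\pi$. Axiom (B1) and the counit property
give
\begin{equation}\label{anch}
s(\pi(h\sq1t(a)))h\sq2=hs(a),\qquad t(\pi(h\sq2s(a)))h\sq1=ht(a).
\end{equation}
We call the bialgebroid {\em projective} if $H$ is projective under left and
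under right multiplication by each of $s(A)$ and $t(A)$.

A {\em $C$-bicoalgebroid} is the reversed notion \cite[Section~5]{BM}. The
maps $s,t,\Delta_A,\pi$ become $\alpha,\beta:H\to C$,
$\mu:H\square_CH\to H$ and $\eta:C\to H$. We call it {\em injective} if $H$
is injective for the left and the right coactions induced by each of $\alpha$
and $\beta$. A Frobenius system on a coalgebra is the reverse of one on an
algebra.

\section{Ambialgebroids versus bialgebroids and bicoalgebroids}

\begin{definition}\label{def.ambi}
An {\em ambialgebroid} is an algebra and coalgebra $H$ such that, for all
$x,y,z\in H$,

(A1) $(\Delta\ot\id)(E)=(E\ot1)(1\ot E)=(1\ot E)(E\ot1)$;

(A2) $\eps(xyz)=\eps(xy\sw1)\eps(y\sw2z)=\eps(xy\sw2)\eps(y\sw1z)$;

(A3) for some linear maps $f_1,f_2,f_3,f_4:H\to H$, independent of $x$ and $y$,
\begin{align*}
\Delta(xy)&=f_1(x\sw1)y\sw1\ot x\sw2y\sw2=x\sw1y\sw1\ot f_2(x\sw2)y\sw2\\
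&=x\sw1f_3(y\sw1)\ot x\sw2y\sw2=x\sw1y\sw1\ot x\sw2f_4(y\sw2).
\end{align*}
\end{definition}

The maps $f_i$ are not part of the structure. A weak bialgebra is the case in
which they can all be taken to be the identity. Reversal exchanges (A1) with
(A2). In (A3) it fixes the conditions on $f_1$ and $f_4$ and exchanges those
on $f_2$ and $f_3$. Thus {\em the definition is self-dual}. In particular,
the dual space of a finite dimensional ambialgebroid is an ambialgebroid. The
definition is also invariant under passage to the opposite product or the
opposite coproduct.

\begin{theorem}\label{main}
For a vector space $H$ the following data are equivalent, the bases being
taken up to isomorphism:

(1) an ambialgebroid structure;

(2) a projective bialgebroid structure over an algebra $A$ with a Frobenius
system $(\phi,e)$;

(3) an injective bicoalgebroid structure over a coalgebra $C$ with a
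Frobenius system.

\noindent
The product is the same in (1) and (2), and
\begin{equation}\label{dict}
\Delta(h)=\nu(\Delta_A(h))=t(e^1)h\sq1\ot s(e^2)h\sq2,\qquad \eps=\phi\circ\pi .
\end{equation}
The coproduct is the same in (1) and (3). The coalgebra $C$ is $A$ with its
Frobenius coproduct, and
$$
\alpha=\pi,\quad \beta(h)=\eps(hs(e^1))e^2,\quad \eta=s,\quad
\mu(xs(e^1)\ot s(e^2)y)=xy .
$$
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Steps 2 and 3 follow the known construction of the base
of a weak bialgebra \cite{BNS}, \cite{Sch3}. Step 1 takes the place of the
multiplicativity used there.

{\em Step 1: division by $E$.} Put $D=(\id\ot f_4)\Delta$ and
$D'=(f_1\ot\id)\Delta$. By (A3),
$\Delta(xy)=\Delta(x)D(y)=D'(x)\Delta(y)$. In particular
\begin{equation}\label{fact}
\Delta(h)=ED(h)=D'(h)E .
\end{equation}
Hence, for $X,Y\in H\ot H$,
\begin{equation}\label{div}
\begin{split}
\Delta(y)=EY\ &\Longrightarrow\ \Delta(xy)=D'(x)EY=\Delta(x)Y,\\
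\Delta(x)=XE\ &\Longrightarrow\ \Delta(xy)=XED(y)=X\Delta(y).
\end{split}
\end{equation}

{\em Step 2: the base.} Let $A={\rm Im}\,\eps_t$ and $B={\rm Im}\,\eps_s$.
Applying $\id\ot\eps\ot\id$ to (A1) gives
$E=(\id\ot\eps_t)(E)=(\eps_s\ot\id)(E)$, so $E\in B\ot A$. Applying
functionals to the outer legs of (A1) gives, for $a\in A$ and $b\in B$,
$$
\Delta(a)=(a\ot1)E=E(a\ot1),\qquad \Delta(b)=(1\ot b)E=E(1\ot b).
$$
It follows that $A$ and $B$ commute, and that
\begin{equation}\label{pair}
a=\eps(1\sw1a)1\sw2,\qquad b=1\sw1\eps(1\sw2b).
\end{equation}
So an element $b\in B$ is determined by the numbers $\eps(ab)$, $a\in A$.
By (\ref{div}),
\begin{equation}\label{bim}
\Delta(abh)=(a\ot b)\Delta(h),\qquad \Delta(hab)=\Delta(h)(a\ot b).
\end{equation}
Any $h$ with $\Delta(h)=E(h\ot1)$ satisfies $h=\eps_t(h)$. Therefore $A$ is a
subalgebra, and similarly so is $B$.

{\em Step 3: the Frobenius system.} Let $s:A\to H$ be the inclusion, let
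$\pi:H\to A$ be the corestriction of $\eps_t$, and put
$t(a)=1\sw1\eps(1\sw2a)\in B$. Axiom (A2) with $y=1$ gives
\begin{equation}\label{cou}
\eps(xz)=\eps(x\pi(z))=\eps(\eps_s(x)z),\qquad \eps(xa)=\eps(xt(a)).
\end{equation}
Clearly $t(1)=1$, and for $a,a'\in A$,
$$
\eps(xt(a)t(a'))=\eps(xt(a)a')=\eps(xa't(a))=\eps(xa'a)=\eps(xt(a'a)).
$$
Thus $t$ is an anti-algebra map. Equations (\ref{pair}) and (\ref{cou}) give
$\pi(t(a))=a$ and $\eps(at(\pi(b)))=\eps(ab)$, so $t:A\to B$ is bijective.
Write $E=t(e^1)\ot e^2$ with $e\in A\ot A$, and let $\phi=\eps|_A$. Then
$$
a=\eps(at(e^1))e^2=\phi(ae^1)e^2,\qquad t(a)=t(e^1)\phi(e^2a),
$$
so $(\phi,e)$ is a Frobenius system. Equations (\ref{F1}) hold with $E$ in
place of $e$, and by (\ref{fact}) they yield
\begin{equation}\label{bal}
\begin{split}
\Delta(h)(t(a)\ot1)&=\Delta(h)(1\ot s(a)),\\
(t(a)\ot1)\Delta(h)&=(1\ot s(\sigma(a)))\Delta(h).
\end{split}
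\end{equation}

{\em Step 4: projectivity.} Apply $\eps\ot\id$ to $\Delta(h)=ED(h)$. By
(\ref{bal}) and (\ref{F2}),
$$
h=\eps(t(e^1)h\sw1)e^2f_4(h\sw2)=e^2f_4(\sigma(e^1)h)=e^1f_4(e^2h).
$$
By Lemma~\ref{norm}, $H$ is a projective left $A$-module. Taking the opposite
product preserves the subspaces $A$ and $B$, and taking the opposite coproduct
exchanges them. Hence $H$ is projective on both sides over both $A$ and $B$.

{\em Step 5: the bialgebroid.} The map $\nu:H\ot_AH\to H\ot H$ is induced by
left multiplication by $E$. It is injective by Lemma~\ref{norm}. Let
$\Delta_A(h)$ be the class of $D(h)$, so that $\nu\Delta_A=\Delta$. Since
$s(a)\ot t(a')$ commutes with $E$, (\ref{bim}) shows that $\Delta_A$ is a
bimodule map. Left multiplication by $(E\ot1)(1\ot E)$ induces a map
$$
\nu_3:H\ot_AH\ot_AH\to H\ot H\ot H,
$$
which is injective by two applications of Lemma~\ref{norm}. By (\ref{bim}),
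\begin{equation}\label{coass}
\nu_3(\Delta_A\ot_A\id)\Delta_A=(\Delta\ot\id)\Delta,\qquad
\nu_3(\id\ot_A\Delta_A)\Delta_A=(\id\ot\Delta)\Delta .
\end{equation}
So $\Delta_A$ is coassociative. Applying $\nu$, we see that (B1) follows from
(\ref{bal}), and (B2) from $ED(g)D(h)=\Delta(g)D(h)=\Delta(gh)$.

By (\ref{cou}), $\pi(h)$ is characterised by $\phi(a\pi(h))=\eps(ah)$ for all
$a\in A$. In particular $\eps=\phi\pi$. The same characterisation and
(\ref{cou}) give (B3) and $\pi(s(a)h)=a\pi(h)$. They also give
$\pi(t(a')h)=\pi(h)a'$, since
$\eps(at(a')h)=\eps(a\pi(h)t(a'))=\phi(a\pi(h)a')$. Finally,
\begin{equation}\label{cc}
\begin{split}
(\eps\ot\id)\Delta(h)&=\phi(\pi(h\sq1)e^1)s(e^2)h\sq2=s(\pi(h\sq1))h\sq2,\\
(\id\ot\eps)\Delta(h)&=t(e^1)h\sq1\phi(e^2\pi(h\sq2))=t(\pi(h\sq2))h\sq1,
\end{split}
\end{equation}
so $\pi$ is a counit for $\Delta_A$.

$(2)\Rightarrow(1)$. Define $\Delta$ and $\eps$ by (\ref{dict}). The bimodule
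property of $\Delta_A$ gives (\ref{coass}), and that of $\pi$ gives
(\ref{cc}). So $H$ is a coalgebra. We have $E=t(e^1)\ot s(e^2)$ and
$\Delta(s(a))=E(s(a)\ot1)$, which implies (A1). By (B3) and (\ref{anch}),
\begin{align*}
\eps(xy\sw1)\eps(y\sw2z)&=\eps\bigl(xt(\pi(y\sq2z))y\sq1\bigr)
=\eps\bigl(xyt(\pi(z))\bigr)=\eps(xyz),\\
\eps(xy\sw2)\eps(y\sw1z)&=\eps\bigl(xs(\pi(y\sq1z))y\sq2\bigr)
=\eps\bigl(xys(\pi(z))\bigr)=\eps(xyz).
\end{align*}
This is (A2).

As $\nu$ is injective, any $Y$ with $EY=\Delta(y)$ represents $\Delta_A(y)$.
Then $\Delta(xy)=\Delta(x)Y$ by (B2). By Lemma~\ref{norm}, projectivity under
left multiplication by $t(A)$ and by $s(A)$ provides $f_3$ and $f_4$ such
that $Y=(f_3\ot\id)\Delta(y)$ and $Y=(\id\ot f_4)\Delta(y)$ are both such
elements. This proves two of the equations in (A3).

For the other two, view the second factor of $H\ot H$ as a right module by
$u\cdot a=us(a)$, and the first as a left module by
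$a\cdot v=vt(\sigma^{-1}(a))$. Both modules are projective. By (\ref{F2}),
the map $\nu$ for this pair is induced by right multiplication by $E$. Their
cotensor product consists of all $X$ with $X(t(a)\ot1)=X(1\ot s(a))$, and it
contains $\Delta(x)$ by (B1). Lemma~\ref{norm} provides $f_1$ and $f_2$ such
that $\Delta(x)=XE$ for $X=(f_1\ot\id)\Delta(x)$ and for
$X=(\id\ot f_2)\Delta(x)$. Then $\Delta(xy)=XEY=X\Delta(y)$, as required.

In this ambialgebroid $\eps_t=s\pi$, $\eps s=\phi$ and
$1\sw1\eps(1\sw2s(a))=t(a)$. So the two constructions are mutually inverse.

$(1)\Leftrightarrow(3)$. Since Definition~\ref{def.ambi} is self-dual, this is
the reverse of $(1)\Leftrightarrow(2)$. It remains to identify the structure
maps. From (\ref{dict}), (\ref{F1}) and the counit property we obtain
\begin{equation}\label{I1}
\pi(h\sw1)\ot h\sw2=e^1\ot s(e^2)h,\qquad h\sw1\ot\pi(h\sw2)=t(e^1)h\ot e^2,
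\end{equation}
and from (\ref{bal}),
\begin{equation}\label{I2}
\eps(h\sw1t(a))h\sw2=hs(a),\qquad h\sw1\eps(h\sw2s(a))=ht(a).
\end{equation}
The idempotent $\eps_t=s\pi$ is its own reverse. Hence $C=A$, $\alpha=\pi$
and $\eta=s$, and the coproduct of $C$ is
$(\pi\ot\pi)\Delta(s(a))=ae^1\ot e^2$. The reverse of
$t(a)=1\sw1\eps(1\sw2s(a))$ is
$\beta(h)=\eps(h1\sw1)\pi(1\sw2)=\eps(hs(e^1))e^2$. The reverse of left
multiplication by $E$ is
\begin{equation}\label{Pi}
\Pi(x\ot y)=\eps(x\sw1y\sw1)x\sw2\ot y\sw2=xs(e^1)\ot s(e^2)y .
\end{equation}
Here the second equality uses
$\eps(x\sw1y\sw1)=\eps(x\sw1t(\pi(y\sw1)))$ with (\ref{I1}) and (\ref{I2}).
The reverse of $\Delta=\nu\Delta_A$ is $m=\mu\Pi$.
\end{proof}

\begin{remark}\label{rem}
1) The law asked for in \cite{BM} is
$$
\Delta(xy)=\Delta(x)\cdot\Delta_A(y)=x\sw1y\sw1\ot\mu(x\sw2\ot y\sw2).
$$
In the middle term an element of a cotensor product multiplies an element of
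$H\ot_AH$ factorwise, which is well defined by (\ref{bal}). The last term is
the reverse of the middle one.

2) One has $E^2=E(1\ot s(e^1e^2))$. By (\ref{fact}) and (\ref{div}), $H$ is
therefore a weak bialgebra if and only if $e^1e^2=1$. This can happen only
for separable $A$. For a weak Hopf algebra with bijective antipode,
Theorem~\ref{main} recovers the bicoalgebroid of \cite[Section~5]{BM}.
\end{remark}

Projectivity is what makes each of the structures (2) and (3) determine the
other. The Frobenius condition, on the other hand, is forced as soon as
tensor and cotensor products are compared in a natural way. Such a comparison
is in particular a natural map $M\ot_AN\to M\ot N$.

\begin{proposition}\label{nec}
Let $H$ be a bialgebroid over an arbitrary algebra $A$. Let
$\nu_{M,N}:M\ot_AN\to M\ot N$ be a linear map which is natural in the right
module $M$ and in the left module $N$. If $\Delta=\nu_{H,H}\Delta_A$ has a
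counit $\eps:H\to k$, then $A$ has a Frobenius system for which $\Delta$ and
$\eps$ are given by (\ref{dict}).
\end{proposition}
\begin{proof}
Let $e=\nu_{A,A}(1\ot_A1)$. By naturality, $\nu(u\ot_Av)=ue^1\ot e^2v$. Since
$a\ot_A1=1\ot_Aa$, we have $ae^1\ot e^2=e^1\ot e^2a$. Put $\phi=\eps t$ and
$\phi'=\eps s$. The counit property for $\Delta(1)=t(e^1)\ot s(e^2)$ gives
$\phi(e^1)e^2=1=e^1\phi'(e^2)$. Hence $\phi(ae^1)e^2=a=e^1\phi'(e^2a)$, and
$\phi'(a)=\phi(ae^1)\phi'(e^2)=\phi(a)$. Thus $(\phi,e)$ is a Frobenius
system. By (\ref{cc}), $\phi\pi$ is a counit for $\Delta$, so it equals
$\eps$.
\end{proof}

\begin{example}
1. A commutative Frobenius algebra is an ambialgebroid for its Frobenius
coproduct, with $f_i(a)=\phi(a)1$. So bialgebras and commutative Frobenius
algebras satisfy a common set of self-dual axioms.

2. For any Frobenius algebra $A$, the bialgebroid $A\ot A^{op}$ is
projective, and hence is an ambialgebroid.

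3. Let $K$ be a Hopf algebra with bijective antipode, and let $A$ be a
braided commutative algebra in ${}_K\mathcal{YD}^K$. By
\cite[Theorem~4.1]{BM}, $A\#K$ is an $A$-bialgebroid with $s(a)=a\#1$ and
$t(a)=a_{<0>}\#a_{<1>}$. A basis of $K$ is a basis of $A\#K$ for all four
module structures. Indeed, the maps sending $a\ot h$ to
\begin{gather*}
s(a)(1\#h)=a\#h,\qquad (1\#h)s(a)=h\sw1\cdot a\#h\sw2,\\
t(a)(1\#h)=a_{<0>}\#a_{<1>}h,\qquad (1\#h)t(a)=t(h\sw2\cdot a)(1\#h\sw1)
\end{gather*}
are all invertible, by means of the antipode or its inverse. So $A\#K$ is an
ambialgebroid whenever $A$ is a Frobenius algebra. No compatibility of $\phi$
with $K$ is needed, and $K$ may be infinite dimensional.
\end{example}

\section{Antipodes}

\begin{definition}
An ambialgebroid $H$ is {\em Hopf} if there are linear maps $S',S'':H\to H$
such that
$$
h\sw1S'(h\sw2)=\eps_t(h),\qquad S''(h\sw1)h\sw2=\eps_s(h).
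$$
Its {\em antipode} is $S=S''*\id*S'=\eps_s*S'=S''*\eps_t$.
\end{definition}

The last two expressions show that $S$ does not depend on the choice of $S'$
and $S''$. Reversal preserves $\eps_t$, $\eps_s$ and convolution, so the
definition is self-dual. Let $H\ot_{A^{op}}H$ be the quotient of $H\ot H$ by
the relations $xt(a)\ot y=x\ot t(a)y$. Following \cite{Sch2}, a bialgebroid
is a {\em $\times_A$-Hopf algebra} if the map
$$
\can:H\ot_{A^{op}}H\to H\ot_AH,\qquad x\ot y\mapsto x\sq1\ot_Ax\sq2y
$$
is bijective.

\begin{theorem}\label{hopf}
For an ambialgebroid $H$ the following are equivalent:

(1) $H$ is Hopf;

(2) the bialgebroid $H$ is a $\times_A$-Hopf algebra;

(3) the bicoalgebroid $H$ satisfies the reverse of (2).

\noindent
In this case $S$ is an anti-algebra and an anti-coalgebra map.
\end{theorem}
\begin{proof}
For a linear map $f:H\to H$ put $T_f(x\ot y)=x\sw1\ot f(x\sw2)y$. Then
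$T_fT_g=T_{f*g}$ and $f(x)=(\eps\ot\id)T_f(x\ot1)$. The maps $T_f$ are
exactly the endomorphisms of $H\ot H$ that are left $H$-colinear in the first
factor and right $H$-linear in the second.

Let $p$ and $p'$ be the projections of $H\ot H$ onto $H\ot_AH$ and
$H\ot_{A^{op}}H$. Define $\nu':H\ot_{A^{op}}H\to H\ot H$ by
$\nu'(x\ot y)=xt(e^2)\ot t(e^1)y$. This is the map of Lemma~\ref{norm} for
the Frobenius system $(\phi,e^2\ot e^1)$ on $A^{op}$, so it is injective. By
(\ref{I1}) and (\ref{I2}),
$$
T_{\id}=\nu\circ\can\circ p',\qquad T_{\eps_t}=\nu p,\qquad T_{\eps_s}=\nu'p' .
$$

$(1)\Rightarrow(2)$. The equality $T_{\id}T_{S'}=T_{\eps_t}$ gives
$\can\circ p'T_{S'}=p$, so $\can$ is surjective. The equality
$T_{S''}T_{\id}=T_{\eps_s}$ gives $T_{S''}\nu\circ\can=\nu'$, so $\can$ is
injective.

$(2)\Rightarrow(1)$. The kernels of $p$ and $p'$ are those of $T_{\eps_t}$
and $T_{\eps_s}$. So both quotients inherit the coaction and the action of
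$H$, and $p$, $\can$ and $\nu'$ respect them. Therefore
$\nu'\circ\can^{-1}\circ p=T_S$ for a unique linear map $S$. Since $T_S$
factors through $p$ and through $\nu'$,
\begin{align*}
T_S(t(a)x\ot1)&=T_S(x\ot s(a)),\\
x\sw1t(a)\ot S(x\sw2)&=x\sw1\ot t(\sigma^{-1}(a))S(x\sw2).
\end{align*}
Applying $\eps\ot\id$ and using (\ref{I2}), we get
$$
S(t(a)x)=S(x)s(a),\qquad S(xs(a))=t(\sigma^{-1}(a))S(x).
$$
By Lemma~\ref{norm} there are linear maps $f,g:H\to H$ with
$f(xs(e^1))s(e^2)=x=t(e^2)g(t(e^1)x)$. Put $S'=Sf$ and $S''=Sg$. By
(\ref{I1}), (\ref{I2}) and (\ref{F2}),
\begin{align*}
(\eps_s*S')(x)&=t(e^1)S'(xs(e^2))=t(\sigma^{-1}(e^2))Sf(xs(e^1))=S(x),\\
(S''*\eps_t)(x)&=Sg(t(e^1)x)s(e^2)=S(x).
\end{align*}
The first line says that $p'T_{S'}=\can^{-1}p$, whence
$T_{\id}T_{S'}=T_{\eps_t}$. The second says that
$T_{S''}\nu=\nu'\can^{-1}$, whence $T_{S''}T_{\id}=T_{\eps_s}$. Thus $H$ is
Hopf, with antipode $S$.

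The equivalence $(1)\Leftrightarrow(3)$ is the reverse of
$(1)\Leftrightarrow(2)$.

Finally write $\can^{-1}(x\ot_A1)=x_+\ot x_-$, so that
$S(x)=\eps_s(x_+)x_-$. Applying $\can$ verifies the identities
$$
t(a)y_+\ot y_-=y_+\ot y_-t(a),\qquad (xy)_+\ot(xy)_-=x_+y_+\ot y_-x_-
$$
of \cite{Sch2}. Equation (\ref{cou}) gives $\eps_s(xy)=\eps_s(\eps_s(x)y)$,
and $\eps_s$ takes values in $t(A)$. Hence
$$
S(xy)=\eps_s\bigl(\eps_s(x_+)y_+\bigr)y_-x_-
=\eps_s(y_+)y_-\eps_s(x_+)x_-=S(y)S(x).
$$
Also $S(1)=1$. By reversal, $S$ is an anti-coalgebra map.
\end{proof}

The antipode used in \cite{BM} is that of Lu \cite{Lu}. It is an anti-algebra
map $\tau$ such that $\tau t=s$, $\tau(h\sq1)h\sq2=t\pi\tau(h)$, and
$m(\id\ot\tau)\gamma\Delta_A=s\pi$ for some linear section $\gamma$ of $p$.
B\"ohm and Szlach\'anyi \cite{BS} gave an antipode in their sense which is
not one in Lu's sense. The next example, which we have not seen elsewhere,
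shows that Lu's axioms do not imply the Hopf condition. This fails even for
weak bialgebras and bijective $\tau$.

\begin{example}
Let $K$ be the bialgebra with basis $1,g$, where $g$ is a group-like
idempotent. Let $\tau_0$ be the algebra automorphism with $\tau_0(g)=1-g$.
Then $\tau_0(b\sw1)b\sw2=\eps(\tau_0(b))1$ for all $b\in K$. Let
$A=k\times k$, and let $\theta$ exchange its two factors. The commutative
algebra $H=K\ot A\ot A^{op}$ is an $A$-bialgebroid of dimension $8$, with
$$
\Delta_A(bs(a)t(c))=b\sw1s(a)\ot_Ab\sw2t(c),\qquad \pi(bs(a)t(c))=\eps(b)ac .
$$
Define an automorphism $\tau$ of $H$ by
$\tau(bs(a)t(c))=\tau_0(b)s(c)t(\theta(a))$. Then $\tau t=s$, and both sides
of Lu's second axiom equal $\eps(\tau_0(b))t(c\theta(a))$.

The map $m(\id\ot\tau)$ sends $t(a)x\ot1-x\ot s(a)$ to $t(a-\theta(a))x$, and
$a-\theta(a)$ is invertible for $a=(1,0)$. So it maps $\ker p$ onto $H$. As
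$\Delta_A$ is injective, any section of $p$ can be corrected by a linear map
$H\ot_AH\to\ker p$ so that the third axiom holds. Thus $\tau$ is an antipode
in Lu's sense. However, $\can$ annihilates the non-zero element $g\ot(1-g)$.
\end{example}

\section{Finite tensor categories and duality}
In this section $k$ is algebraically closed, and modules are finite
dimensional. We use the terminology of \cite{EGNO}. A finite tensor category
$\cC$ is rigid and has a simple unit. A $\cC$-module category $\cM$ is
{\em exact} if $P\triangleright L$ is projective for every projective
$P\in\cC$ and every $L\in\cM$. For example, $\cC$ is exact over itself. In an
exact module category projective and injective objects coincide, and every
additive module functor on it is exact
\cite[Corollary~7.6.4, Proposition~7.6.9]{EGNO}. The {\em Morita dual}
$\cC^*_\cM$ is the category of module endofunctors of $\cM$, with composition
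as the tensor product.

For an ambialgebroid $H$ with base $A$, let $\rep(H)$ be the category of left
$H$-modules. It is monoidal under $\ot_A$, and it acts on the category
$A$-mod of left $A$-modules by $X\triangleright L=X\ot_AL$.

For fusion categories and semisimple module categories, the next theorem is
due to Hayashi \cite{Hay}, Szlach\'anyi \cite{Szl1} and Ostrik
\cite{Ost}, and $H$ can be taken to be a weak Hopf algebra. That every finite
tensor category consists of the modules over some Hopf algebroid was proven
in \cite[Section~7]{BLV}. What is new is the self-dual structure on $H$ and
the role of $H^*$. By Remark~\ref{rem}, $H$ cannot be a weak bialgebra unless
$\cM$ is semisimple.

\begin{theorem}\label{ftc}
Let $\cC$ be a finite tensor category and $\cM$ a non-zero exact
$\cC$-module category.

(1) There is a Frobenius algebra $A$ with $\cM\simeq A$-{\rm mod}. For any
such $A$ and any Frobenius system on it, there is a finite dimensional Hopf
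ambialgebroid $H$ with base $A$ such that $\cC\simeq\rep(H)$, compatibly with
the actions on $\cM$.

(2) The category $\rep(H^*)$, with the order of tensor factors reversed, is
monoidally equivalent to $\cC^*_\cM$.

\noindent
Conversely, let $H$ be a finite dimensional ambialgebroid such that $\rep(H)$
is a finite tensor category and $\rep(H^*)$ is rigid. Then $H$ arises in this
way.
\end{theorem}

\begin{proof}
(1) Write $\cM\simeq A$-mod with $A$ basic. Then $A$ is self-injective, and a
basic self-injective algebra is Frobenius. Now let $A$ be any Frobenius
algebra with $\cM\simeq A$-mod. The exact functor $X\triangleright-$ is the
tensor product with the bimodule $F(X)=X\triangleright A$. This defines an
exact faithful monoidal functor $F$ from $\cC$ to $A$-bimodules. Let $H$ be
the endomorphism algebra of the underlying functor to vector spaces. Then $H$
is a finite dimensional algebra over $A\ot A^{op}$. The category $\cC$ is
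equivalent to that of $H$-modules, and $F$ becomes restriction of scalars.
The monoidal structure extends to infinite dimensional modules by filtered
colimits. Monoidal structures for which restriction to $A$-bimodules is
strict monoidal are the same as bialgebroid structures (\cite{Sch1},
\cite[Theorem~3.1]{BM}). So $H$ is an $A$-bialgebroid.

Since $\cC$ is rigid, every $F(X)$ has both duals, and so is projective on
each side. In other words, every left $H$-module is projective over $s(A)$
and over $t(A)$. Apply this to $H$, and to the dual space of the right
regular module. We find that $H$ is projective under left multiplication by
$s(A)$ and $t(A)$, and injective under right multiplication. Injective
$A$-modules are projective. By Theorem~\ref{main}, $H$ is an ambialgebroid.

Let $X^\vee$ be the dual of $X$ for which $-\ot_AX^\vee$ is right adjoint to
$-\ot_AX$. For every $Z\in\rep(H)$,
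$$
\Hom_H(H\ot_AX,Z)\cong Z\ot_AX^\vee\cong\Hom_{t(A)}(X,Z)
\cong\Hom_H(H\ot_{A^{op}}X,Z).
$$
For $X=H$ the composite is precomposition with $\can$. So $\can$ is
bijective, and $H$ is Hopf by Theorem~\ref{hopf}.

(2) A right exact endofunctor of $A$-mod is $N\ot_A-$ for a bimodule $N$. A
module functor structure on it is a natural family of bimodule maps
$c_X:X\ot_AN\to N\ot_AX$, $X\in\rep(H)$, compatible with tensor products and
with the unit. Such maps are automatically invertible, because $\cC$ is rigid
\cite[Lemma~2.10]{DSS}. By naturality,
$c_X(x\ot n)=n\sq0\ot_An\sq1x$, where $n\sq0\ot_An\sq1=c_H(1\ot n)$. The
conditions on $c$ say that $n\mapsto n\sq0\ot_An\sq1$ is a right coaction of
the coring $H$, and that
\begin{equation}\label{left}
\begin{split}
(an)\sq0\ot_A(an)\sq1&=n\sq0\ot_An\sq1t(a),\\
an\sq0\ot_An\sq1&=n\sq0\ot_An\sq1s(a).
\end{split}
\end{equation}
The composite of two such functors corresponds to $N\ot_AN'$ with the
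coaction
\begin{equation}\label{comp}
n\ot n'\mapsto n\sq0\ot_An'\sq0\ot_An'\sq1n\sq1 .
\end{equation}

Composing a coaction of the coring with $\nu$ gives a coaction
$n\sw0\ot n\sw1=n\sq0e^1\ot s(e^2)n\sq1$ of the coalgebra $H$, by the
computations (\ref{coass}) and (\ref{cc}). Both actions of $A$ can be
recovered from it:
\begin{equation}\label{act}
na=n\sw0\,\phi(\pi(n\sw1)a),\qquad an=n\sw0\,\eps(n\sw1t(a)).
\end{equation}
Conversely, let $N$ be a right comodule over the coalgebra $H$, and define
the actions by (\ref{act}). By (\ref{I1}) and (\ref{I2}), the coaction sends
$na$ to $n\sw0\ot t(a)n\sw1$ and $an$ to $n\sw0\ot n\sw1t(a)$, and
\begin{equation}\label{tak}
an\sw0\ot n\sw1=n\sw0\ot n\sw1s(a).
\end{equation}
In particular $N$ is a bimodule. By coassociativity the coaction takes values
in $N\square_CH$, which is isomorphic to $N\ot_AH$ by Lemma~\ref{norm}. It
therefore comes from a unique coaction of the coring, and this coaction
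satisfies (\ref{left}). Thus right exact module endofunctors are the same as
right $H$-comodules, that is, left $H^*$-modules.

It remains to compare the tensor products. The base of $H^*$ consists of the
functionals $\kappa_a=\phi(\pi(-)a)$. Its target map sends $\kappa_a$ to
$\eps(-\,1\sw1)\kappa_a(1\sw2)=\eps(-\,t(a))$. By (\ref{act}) these two
functionals act as $n\mapsto na$ and $n\mapsto an$. So the tensor product of
$N'$ and $N$ in $\rep(H^*)$ is the space $N\ot_AN'$.

Put $Q=m(\id\ot f_4)$. Then $Q\Pi=m$, by (\ref{Pi}) and Step~4 of the proof
of Theorem~\ref{main}. The transpose of $\Pi$ is left multiplication by the
element $E$ of $H^*$. Hence the transpose of $Q$ represents the bialgebroid
coproduct of $H^*$. The $H^*$-action on $N\ot_AN'$ therefore corresponds to
the coaction
\begin{align*}
n\sw0\ot_An'\sw0\ot Q(n'\sw1\ot n\sw1)
&=n\sq0\ot_Ae^1n'\sw0\ot Q\bigl(n'\sw1\ot s(e^2)n\sq1\bigr)\\
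&=n\sq0\ot_An'\sw0\ot Q\bigl(n'\sw1s(e^1)\ot s(e^2)n\sq1\bigr)\\
&=n\sq0\ot_An'\sw0\ot n'\sw1n\sq1,
\end{align*}
where the second equality is (\ref{tak}). This is (\ref{comp}) followed by
$\nu$. On both sides the associativity constraint is that of $\ot_A$. This
proves (2).

For the converse, put $\cC=\rep(H)$ and $\cM=A$-mod. All $H$-modules are
projective over $A$ on both sides, so the action of $\cC$ on $\cM$ is exact
in each variable. The algebra $H$ and its bialgebroid structure are recovered
from $F$ as in (1). So it suffices to show that $\cM$ is exact.

The proof of (2) identifies right exact module endofunctors with objects of
$\rep(H^*)$, and it used only the rigidity of $\cC$. As $\rep(H^*)$ is rigid,
every such functor has adjoints on both sides, and so is exact. Fix
$L_0\in\cM$. The internal Hom $\underline{\Hom}(L,L_0)$, followed by the
appropriate duality of $\cC$, is a right exact module functor of $L$
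\cite[Section~7.9]{EGNO}. Composing it with the exact faithful module functor
$X\mapsto X\triangleright A$ gives a right exact module endofunctor. Hence
$\underline{\Hom}(-,L_0)$ is exact.

For a projective $P\in\cC$, the functor
$\Hom(P\triangleright-,L_0)\cong\Hom(P,\underline{\Hom}(-,L_0))$ is then
exact. It is represented by $P'\triangleright L_0$, where $P'$ is a dual of
$P$. So $P'\triangleright L_0$ is injective, and hence projective. Duality
permutes the projective objects of $\cC$, so $\cM$ is exact.
\end{proof}

\end{document}
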